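\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bethe--Sommerfeld conjecture for Aharonov--Bohm lattices]{The density of states and the Bethe--Sommerfeld conjecture for Aharonov--Bohm lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
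We consider Schr\"odinger operators in the plane whose magnetic field is a measure, periodic in at least one direction, which may contain Aharonov--Bohm solenoids. We find the high energy asymptotics of the integrated density of states at fixed quasimomentum, with a remainder $\mathrm{O}(E^{1/6})$ that is uniform through the thresholds at which new channels open. From this we deduce the Bethe--Sommerfeld conjecture for every doubly periodic array of solenoids with rational total flux: the spectrum contains a half-line.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper concerns the high energy spectrum of the magnetic Schr\"odinger operator
\begin{equation}\label{eq:H}
H=(D-A)^2+V,\qquad \curl A=B=B_c+2\pi\sum_{\zeta\in Z}\alpha_\zeta\,\delta_\zeta ,
\end{equation}
on $L^2(\R^2)$, where $D=-i\nabla$. Each point $\zeta$ of the uniformly discrete set $Z$ carries an Aharonov--Bohm solenoid of flux $\alpha_\zeta$, and we use the Friedrichs extension. The background field $B_c$ and the potential $V$ are real measures giving mass $\mathrm{O}(r^\nu)$ to discs of radius $r\leqslant1$, for some $\nu>0$. Periodic functions in $L^p_{\mathrm{loc}}$, $p>1$, are examples. The Bethe--Sommerfeld conjecture \cite{SomBet} predicts that a periodic Schr\"odinger operator in two or more dimensions has no spectral gaps at high energy. Our aim is to prove this in the presence of solenoids.

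We begin by assuming only that $B$ and $V$ are $2\pi$-periodic in the first of the coordinates $(x,y)$. Then $H$ is a direct integral of operators $H(k)$, $0\leqslant k\leqslant 1$, on the cylinder $\mathbb{S}^1\times\R$. Let $N_I(E,k)$ count the Dirichlet eigenvalues of $H(k)$ below $E$ on the segment $\mathbb{S}^1\times I$, and put
\begin{equation}\label{eq:w}
\varphi(y)=\frac1{2\pi}\int_0^{2\pi}A_1(x,y)\,dx,\qquad
w_E(t)=\frac1\pi\sum_{m\in\Z}\bigl(E-(m-t)^2\bigr)_+^{1/2}.
\end{equation}
We show that for all large $E$, uniformly in $k$ and in the interval $I$,
\begin{equation}\label{eq:intro asymptotics}
\left|N_I(E,k)-\int_I w_E\bigl(\varphi(y)+k\bigr)\,dy\right|\leqslant CE^{1/6}\,|I|+E^C .
\end{equation}
Dividing by $|I|$ and letting $|I|\to\infty$ gives the integrated density of states of $H(k)$, whenever it exists, up to $\mathrm{O}(E^{1/6})$.

The difficulty is that a solenoid does not become a weak perturbation at high energy. Its vector potential has size $|\alpha_\zeta|/|z-\zeta|$, so it scales like a derivative and is not locally square integrable. Even the form domain of $H$ differs from that of the free Laplacian. We therefore do not try to follow individual Bloch eigenvalues. Treating $y$ as a time variable, we express $N_I(E,k)$ through the rotation number of a Hamiltonian system whose components are the Fourier modes in $x$. After a normalization, this system is the sum of a ``geometric'' part, which produces the integral in \eqref{eq:intro asymptotics}, and a ``diffractive'' part. The latter is not small in operator norm. However, it is an average of unitary conjugates of one matrix of Cauchy type, and this bounds its \emph{trace norm} by $\log^2E$ times the total variation of the field. We show that the trace norm is enough to control the rotation number. Finitely many modes lie close to a threshold, and they account for the exponent $\frac16$.

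The function $w_E$ oscillates with amplitude of order $E^{1/4}$, whereas the density of states of $H(k)$ cannot depend on $k$ inside a gap of $H$. This leads to our main result, Theorem \ref{thm:main}: \emph{if $B$ and $V$ are periodic with respect to a lattice with cell $Q$, and
\begin{equation}\label{eq:intro flux}
\sum_{\zeta\in Z\cap Q}\alpha_\zeta\in\mathbb{Q},\qquad B_c(Q)=0,
\end{equation}
then the spectrum of $H$ contains a half-line.} The lattice, the number and positions of the solenoids in a cell, and their individual fluxes are otherwise arbitrary. We reach the same conclusion for a lattice of identical solenoids in a constant field, under an explicit arithmetic condition. Theorem \ref{thm:criterion} also covers configurations that are periodic in only one direction.

Without a magnetic field, the conjecture was proved in the plane by Popov and Skriganov \cite{PopSkr} and by Dahlberg and Trubowitz \cite{DahTru}, and for smooth potentials in every dimension by Parnovski \cite{Par}. For lattices of scalar point interactions see \cite{AGHH}. Regular periodic vector potentials were treated in the plane by Mohamed \cite{Moh} and Karpeshina \cite{Kar}, and smooth ones in every dimension by Parnovski and Sobolev \cite{ParSob}. These three papers are the closest to ours. In each of them the magnetic terms are of lower order than the Laplacian, which excludes solenoids. For perturbations that are not of lower order the conclusion can fail: Ammari, Gao and Qiu \cite{AmmGaoQiu} have recently constructed planar periodic operators in divergence form with infinitely many gaps.

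Periodic arrays of solenoids have been studied by Geyler and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GeySto}, by Melgaard, Ouhabaz and Rozenblum \cite{MelOuhRoz}, and by Mine and Nomura \cite{MinNom}. Their results concern zero modes, the bottom of the spectrum, and Landau levels. To our knowledge, the absence of high energy gaps was not known even for the square lattice of solenoids of flux $\frac12$. Our final step, in which a Fourier coefficient in $k$ detects the overlap of bands, is the argument of Dahlberg and Trubowitz \cite{DahTru}. The link between the density of states and a rotation number is familiar in one dimension from the work of Johnson and Moser \cite{JohMos}.

Section \ref{sect:rotation} recalls rotation numbers and proves two trace norm bounds for them. In Section \ref{sect:operator} we define $H$ and compare it with operators having smooth coefficients. Section \ref{sect:representation} passes to a finite Hamiltonian system, and Section \ref{sect:asymptotics} establishes \eqref{eq:intro asymptotics}. The applications to spectral gaps occupy Section \ref{sect:BS}.

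\section{Rotation numbers of Hamiltonian systems}\label{sect:rotation}

We first fix notation for the matrix Pr\"ufer transformation; fuller accounts are in \cite[Chapter 10]{Atk} and \cite{Arn}. Inner products are linear in the first entry, Hermitian forms are identified with their matrices, and $\|\cdot\|_1$ is the trace norm. Implicit constants in this section are absolute.

Let $I$ be a compact interval. A continuous family of Hermitian forms on $\C^n\oplus\C^n$,
\[
S(u,p)=\ip{S_{11}u}{u}+2\Re\ip{S_{21}u}{p}+\ip{S_{22}p}{p},\qquad y\in I,
\]
defines the Hamiltonian system
\begin{equation}\label{eq:Hamilton}
u'=S_{21}u+S_{22}p,\qquad p'=-S_{11}u-S_{21}^*p .
\end{equation}
The Wronskian $\ip{u_1}{p_2}-\ip{p_1}{u_2}$ of two solutions is constant. In the variables $\xi_\pm=p\pm iu$ the flow therefore preserves $|\xi_+|^2-|\xi_-|^2$. Thus it acts on the \emph{Lagrangian subspaces}, which are the graphs $\{\xi_+=U\xi_-\}$ of unitary matrices $U$. Transporting one such subspace gives a path $U(y)$. The \emph{rotation number} $\Theta_I(S)$ is the increase of $\frac1{2\pi}\arg\det U(y)$ over $I$. Unless we say otherwise, the initial subspace is $\{u=0\}$. Then $\Theta_I$ is additive under direct sums.

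Suppose that a Lagrangian subspace and a vector $(u,p)$ in it depend differentiably on a parameter. Differentiating $\xi_+=U\xi_-$ gives
\begin{equation}\label{eq:speed}
\ip{-iU^*\dot U\xi_-}{\xi_-}=2\bigl(\ip{\dot u}{p}-\ip{\dot p}{u}\bigr).
\end{equation}
Along solutions of \eqref{eq:Hamilton}, the right side equals $2S(u,p)$.

For a $C^1$ family $f(y)$ of positive diagonal matrices, the substitution $(u,p)\mapsto(fu,f^{-1}p)$ transforms \eqref{eq:Hamilton} into the system defined by
\begin{equation}\label{eq:substitution}
S^f(u,p)=S(f^{-1}u,fp)+2\Re\ip{f'f^{-1}u}{p}.
\end{equation}
The following facts are classical.

\begin{lemma}\label{lem:classical}
\textup{(i)} $\Theta_I(S^f)=\Theta_I(S)+\mathrm{O}(n)$.

\textup{(ii)} If $S\leqslant\tilde S$ on $I$, then $\Theta_I(S)\leqslant\Theta_I(\tilde S)$.

\textup{(iii)} Let $b(y)$ and $T(y)$ be smooth Hermitian matrices. The number of Dirichlet eigenvalues below $E$ of the form $\int_I\bigl(|u'-ibu|^2+\ip{Tu}{u}\bigr)\,dy$ is $\Theta_I(S)+\mathrm{O}(n)$, where
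\[
S(u,p)=|p|^2+2\Re\ip{ibu}{p}+\ip{(E-T)u}{u}.
\]
\end{lemma}

\begin{proof}
(i) Put $a=\frac12(f^{-1}+f)$ and $c=\frac12(f^{-1}-f)$. The substitution fixes $\{u=0\}$ and replaces $U$ by $(aU+c)(cU+a)^{-1}$. So it multiplies $\det U$ by
\[
\det(1+a^{-1}cU^{-1})\big/\det(1+a^{-1}cU).
\]
Since $\|a^{-1}c\|<1$, both determinants have a continuous argument bounded by $n\pi/2$.

(ii) Solve the system defined by $S+t(\tilde S-S)$ with initial data independent of $t$, and let a dot denote $\partial_t$. The $y$-derivative of $\ip{\dot u}{p}-\ip{\dot p}{u}$ is $(\tilde S-S)(u,p)\geqslant0$. By \eqref{eq:speed}, $-iU^*\dot U\geqslant0$ at the right endpoint, so $\arg\det U$ is nondecreasing in $t$ there.

(iii) The system is the eigenvalue equation written with $p=u'-ibu$. By the Morse index theorem \cite{Dui}, the number of eigenvalues below $E$ equals the number of interior conjugate points, each counted with multiplicity $\dim\ker(U(y)-1)$. Since $S(0,p)=|p|^2$, formula \eqref{eq:speed} shows that eigenvalues of $U(y)$ pass through $1$ strictly counterclockwise. The number of these passages differs from $\Theta_I(S)$ by at most $n$.
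\end{proof}

Next we estimate the effect of a trace class perturbation on two model systems. The bounds do not depend on the sizes of $F$ and $b$.

\begin{lemma}\label{lem:models}
Let $F(y)\geqslant0$ and $b(y)$ be Hermitian matrices and $\Gamma(y)$ a Hermitian form, all continuous in $y$. Put
\[
S_\pm(u,p)=\ip{Fp}{p}\pm\ip{Fu}{u}+2\Re\ip{ibu}{p}+\Gamma(u,p).
\]
Then, for every initial Lagrangian subspace,
\[
\left|\Theta_I(S_+)-\frac1\pi\int_I\Tr F\,dy\right|\lesssim\int_I\|\Gamma\|_1\,dy,
\qquad
|\Theta_I(S_-)|\lesssim n+\int_I\|\Gamma\|_1\,dy .
\]
\end{lemma}

\begin{proof}
For fixed $y$, let $v_1,\dots,v_n$ be orthonormal eigenvectors of $U(y)$ with eigenvalues $e^{2i\theta_j}$. The vectors $e_j=(v_j\sin\theta_j,\,v_j\cos\theta_j)$ form an orthonormal basis of the Lagrangian subspace, so $\sum_j|\Gamma(e_j)|\leqslant\|\Gamma\|_1$. Since $\Re\ip{ibv_j}{v_j}=0$,
\[
S_+(e_j)=\ip{Fv_j}{v_j}+\Gamma(e_j),\qquad
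S_-(e_j)=\cos(2\theta_j)\ip{Fv_j}{v_j}+\Gamma(e_j).
\]
Let $g\geqslant0$ be a smooth function on the unit circle with mean $1$, and let $\tilde g$ be a primitive of $g-1$ with respect to the angle. Expanding $\tilde g$ in a Fourier series and using \eqref{eq:speed}, we find
\[
\frac{d}{dy}\bigl[\arg\det U+\Tr\tilde g(U)\bigr]
=\Tr\bigl[g(U)(-iU^*U')\bigr]=2\sum_jg(e^{2i\theta_j})\,S_\pm(e_j).
\]
Taking $g=1$ proves the first estimate. For the second, take a fixed $g$ supported in the left half of the circle. The right side is then at most $2\|g\|_\infty\|\Gamma\|_1$, and $\Tr\tilde g(U)=\mathrm{O}(n)$. This bounds $\Theta_I(S_-)$ from above. A function $g$ supported in the right half gives the lower bound.
\end{proof}

\section{The Schr\"odinger operator with solenoids}\label{sect:operator}

We now make the hypotheses in \eqref{eq:H} precise. Write $z=(x,y)=x+iy$, and let $\mathbb{D}(z,r)$ be the open disc with center $z$ and radius $r$. A real Radon measure $\mu$ is called \emph{diffuse} if, for some $0<\nu\leqslant1$,
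\[
|\mu|(\mathbb{D}(z,r))\lesssim r^\nu\qquad\text{for all $z$ and all $0<r\leqslant1$.}
\]
We assume throughout that $B_c$ and $V$ are diffuse, that distances between distinct points of $Z$ are bounded below, and that the fluxes $\alpha_\zeta\in\R$ are bounded. We choose a real $A$ with $\curl A=B$ and $\Div A=0$. Two such choices differ by the gradient of a harmonic function and give unitarily equivalent operators.

Let $\rho_\varepsilon\geqslant0$ be a standard radial mollifier supported in $\mathbb{D}(0,\varepsilon)$, $\varepsilon\leqslant1$. Put $G=\frac1{2\pi}\log|z|$ and $G_\varepsilon=G-G*\rho_\varepsilon$. By Newton's theorem, $G_\varepsilon$ vanishes for $|z|\geqslant\varepsilon$, and $|\nabla G_\varepsilon|\leqslant(2\pi|z|)^{-1}$. With $\nabla^\perp=(-\partial_y,\partial_x)$ we have
\begin{equation}\label{eq:mollify}
A-A*\rho_\varepsilon=\nabla^\perp G_\varepsilon*B,\qquad
V-V*\rho_\varepsilon=\Div(\nabla G_\varepsilon*V).
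\end{equation}

\begin{lemma}\label{lem:diffuse}
If $\mu$ is diffuse, there are $p>2$ and $0<\sigma<1$ such that $\nabla G_\varepsilon*\mu$ has $L^p$ norm $\mathrm{O}(\varepsilon^\sigma)$ on every unit square. Moreover,
\[
\|(\nabla G_\varepsilon*\mu)\,u\|_{L^2}\lesssim\varepsilon^\sigma\bigl\||u|\bigr\|_{H^1}.
\]
\end{lemma}

\begin{proof}
The function $z\mapsto|\mu|(\mathbb{D}(z,r))$ is $\mathrm{O}(r^\nu)$, and its integral over a unit square is $\mathrm{O}(r^2)$. Its $L^p$ norm on the square is thus $\mathrm{O}(r^{1+\sigma})$, where $\sigma=\frac2p-1+\nu(1-\frac1p)$ is positive for $p$ close to $2$. Divide by $r$ and sum over $r=2^{-j}\varepsilon$, $j\geqslant0$. The second claim follows from the H\"older and Sobolev inequalities on each square.
\end{proof}

In particular $A\in L^p_{\mathrm{loc}}(\R^2\setminus Z)$. Consider the form
\begin{equation}\label{eq:form}
q[u]=\int|(D-A)u|^2\,dx\,dy+\int|u|^2\,dV,\qquad u\in C_c^\infty(\R^2\setminus Z).
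\end{equation}
By \eqref{eq:mollify}, Lemma \ref{lem:diffuse} and an integration by parts,
\begin{equation}\label{eq:V small}
\left|\int|u|^2\,d(V-V*\rho_\varepsilon)\right|\lesssim\varepsilon^\sigma\bigl\||u|\bigr\|_{H^1}^2 .
\end{equation}
The function $V*\rho_\varepsilon$ is bounded, and the diamagnetic inequality gives $|\nabla|u||\leqslant|(D-A)u|$. Hence the second term of \eqref{eq:form} is infinitesimally bounded by the first. So $q$ is closable and semibounded, and $H$ is by definition the operator of its closure.

From now on, $B$ and $V$ are $2\pi$-periodic in $x$. We choose $A$ with the same period and regard all three as living on the cylinder $X=\mathbb{S}^1\times\R$, where $\mathbb{S}^1=\R/2\pi\Z$. The Floquet transform in $x$ identifies $H$ with $\int_{[0,1]}^\oplus H(k)\,dk$. Here $H(k)$ is defined by the form $q_k$ obtained from \eqref{eq:form} by working on $X$ and replacing $A$ with $A+(k,0)$. The closures of these forms have a common domain, and the resolvents are norm continuous in $k$. Consequently \cite[\S XIII.16]{ReeSim},
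\begin{equation}\label{eq:fibre spectrum}
\spec H(k)\subset\spec H\qquad\text{for every $k$.}
\end{equation}
The \emph{flux function} $\varphi$ of \eqref{eq:w}, taken right continuous, satisfies
\begin{equation}\label{eq:Stokes}
\varphi(y_1)-\varphi(y_2)=\frac1{2\pi}B\bigl(\mathbb{S}^1\times(y_1,y_2]\bigr).
\end{equation}
Its variation on unit intervals is therefore uniformly bounded.

For a compact interval $I$, let $X_I$ be the interior of $\mathbb{S}^1\times I$. We define $N_I(E,k)$ as the largest dimension of a subspace of $C_c^\infty(X_I\setminus Z)$ on which $q_k-E$ is negative definite. For another form $q'$ of the same type we write $N_I(E;q')$; if its coefficients are smooth, no points are removed. Implicit constants below are independent of $E$, $k$ and $I$ unless we indicate otherwise.

We can replace the solenoids by smooth fields at the cost of a potential which is large but has bounded integral.

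\begin{proposition}\label{prop:smooth}
There is $C_0\geqslant1$ with the following property. For all large $E$, all $k\in[0,1]$ and all $I$, there are smooth $A^\sharp$ and $V^\sharp_\pm$ whose forms $q^\sharp_\pm$ satisfy
\begin{equation}\label{eq:sandwich}
N_I(E-1;q^\sharp_+)\leqslant N_I(E,k)\leqslant N_I(E+1;q^\sharp_-).
\end{equation}
The field $B^\sharp$ and flux function $\varphi^\sharp$ of $A^\sharp$ obey
\begin{gather}
|\varphi^\sharp|\leqslant C_0,\qquad |B^\sharp|+|V^\sharp_\pm|+|\partial_xV^\sharp_\pm|\leqslant E^{C_0}\qquad\text{on $X_I$},\label{eq:sup bounds}\\
\int_{X_I}\bigl(|B^\sharp|+|V^\sharp_\pm|\bigr)\,dx\,dy\lesssim|I|+1,\label{eq:mass}\\
\int_I\bigl|w_{E'}(\varphi^\sharp)-w_E(\varphi+k)\bigr|\,dy\lesssim|I|+1\qquad\text{if $|E'-E|\leqslant2$.}\label{eq:w close}
\end{gather}
\end{proposition}

\begin{proof}
We absorb $(k,0)$ into $A$ and begin by making $\varphi$ bounded. For $l\in\Z$, the gauge transformation $\exp\bigl[il\arg(1-e^{-i(z-\zeta)})\bigr]$ inserts a solenoid of flux $l$ at a point $\zeta\notin Z$. It preserves $\Div A=0$ and changes $\varphi$ by an integer-valued function. It does not change $N_I$, since near $\zeta$ the original form norm is equivalent to the $H^1$ norm, for which points have zero capacity. Insert one such solenoid on each circle $y=j+\frac12$, $j\in\Z$, within distance $3$ of $I$, keeping the new points uniformly separated from $Z$. By \eqref{eq:Stokes}, the fluxes can be chosen bounded and such that, after a further gauge transformation $e^{ilx}$, we have $|\varphi(j)|\leqslant1$ at all integers within distance $2$ of $I$. Then $|\varphi|\leqslant C_0$ within distance $1$ of $I$. Since $w_E$ has period $1$, $w_E(\varphi)$ is unchanged. We include the new points in $Z$.

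Now put $\varepsilon=E^{-2/\sigma}$. Let $\tilde q$ be the form with potentials $A-\nabla^\perp G_\varepsilon*B_c$ and $V*\rho_\varepsilon$, which has the same solenoids as $q$. Lemma \ref{lem:diffuse}, \eqref{eq:V small} and the diamagnetic inequality give
\[
|q[u]-\tilde q[u]|\lesssim\varepsilon^\sigma\bigl(\min(q[u],\tilde q[u])+C\|u\|^2\bigr).
\]
For large $E$ it follows that
\begin{equation}\label{eq:first comparison}
N_I(E-1;\tilde q)\leqslant N_I(E;q)\leqslant N_I(E+1;\tilde q).
\end{equation}
Let $q^\sharp$ be the form with potentials $A^\sharp=A*\rho_\varepsilon$ and $V*\rho_\varepsilon$. By \eqref{eq:mollify}, $q^\sharp$ and $\tilde q$ agree on functions that vanish on the discs $\mathbb{D}(\zeta,\varepsilon)$, $\zeta\in Z$.

Choose a smooth $\vartheta\colon X\to[0,\frac\pi2]$ which is $0$ on the discs $\mathbb{D}(\zeta,2\varepsilon)$ and $\frac\pi2$ outside the discs $\mathbb{D}(\zeta,3\varepsilon)$, with second derivatives $\mathrm{O}(\varepsilon^{-2})$. Put $\chi_1=\sin\vartheta$ and $\chi_2=\cos\vartheta$. The diamagnetic and Poincar\'e inequalities give a fixed $c>0$ such that both $\tilde q[\chi_2u]$ and $q^\sharp[\chi_2u]$ are at least $2c\varepsilon^{-2}\|\chi_2u\|^2$. Since $\vartheta\geqslant0$, Taylor's formula gives $|\nabla\vartheta|^2\lesssim\varepsilon^{-2}\vartheta\lesssim\varepsilon^{-2}\chi_1$. Hence
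\[
|\nabla\vartheta|^2\leqslant c\varepsilon^{-2}\chi_2^2+W\chi_1^2,
\]
where $W\geqslant0$ is a sum of smooth bumps of height $\mathrm{O}(\varepsilon^{-2})$ adapted to the discs $\mathbb{D}(\zeta,4\varepsilon)$.

Let $q'$ be either $\tilde q$ or $q^\sharp+W$. The IMS localization formula reads
\[
q'[u]=q'[\chi_1u]+q'[\chi_2u]-\int|\nabla\vartheta|^2|u|^2 .
\]
For $E'\leqslant E+1\leqslant c\varepsilon^{-2}$ we conclude that
\[
(q'-E')[u]\geqslant(q'-W-E')[\chi_1u].
\]
If the left side is negative definite on a subspace, then $u\mapsto\chi_1u$ is injective there, and $q'-W-E'$ is negative definite on the image. On that image $\tilde q=q^\sharp$. Therefore
\[
N_I(E+1;\tilde q)\leqslant N_I(E+1;q^\sharp-W),\qquad
N_I(E-1;q^\sharp+W)\leqslant N_I(E-1;\tilde q).
\]
With \eqref{eq:first comparison}, this proves \eqref{eq:sandwich} for $V^\sharp_\pm=V*\rho_\varepsilon\pm W$.

We have $B^\sharp=B*\rho_\varepsilon$, each bump of $W$ has integral $\mathrm{O}(1)$, and $\varphi^\sharp$ is an average of translates of $\varphi$ by at most $\varepsilon$. This gives \eqref{eq:mass} and, after increasing $C_0$, also \eqref{eq:sup bounds}. It gives as well $\int_I|\varphi^\sharp-\varphi|\,dy\lesssim\varepsilon(|I|+1)$. Termwise estimates in \eqref{eq:w} show that $|w_E(t)-w_E(t')|\lesssim E^{3/4}|t-t'|^{1/2}$ and, for $|E'-E|\leqslant2$,
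\[
|w_{E'}(t)-w_E(t)|\lesssim\sum_{|m-t|\leqslant\sqrt E+1}\min\bigl(1,|E-(m-t)^2|^{-1/2}\bigr)\lesssim1 .
\]
Since $\varepsilon\leqslant E^{-2}$, \eqref{eq:w close} follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{A Hamiltonian representation for the counting function}\label{sect:representation}

Our next task is to bring the smooth problem within the scope of Section \ref{sect:rotation}. Until the end of Section \ref{sect:thresholds}, the letters $q$, $B$, $V$ and $\varphi$ refer to either of the two smooth problems of Proposition \ref{prop:smooth}. We set
\[
L=E^{C_0},\qquad M=\lceil L^2\rceil,\qquad \beta(y)=\int_0^{2\pi}\bigl(|B|+|V|\bigr)(x,y)\,dx,
\]
and we let $\lambda>0$ be any number with $|\lambda^2-E|\leqslant2$. Note that $|\varphi'|\leqslant\beta\lesssim L$ and $\log M\lesssim\log\lambda$.

A smooth gauge transformation on the cylinder makes the vector potential equal to $(\varphi(y),b(x,y))$, where $b$ has mean zero in $x$. Then $\partial_xb=B+\varphi'$. In the Fourier basis $e^{imx}/\sqrt{2\pi}$, multiplication by $b$ has the entries
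\begin{equation}\label{eq:b entries}
b_{mn}(y)=\frac1{2\pi i}\int_0^{2\pi}B(x,y)\,\frac{e^{-i(m-n)x}}{m-n}\,dx\quad(m\neq n),\qquad b_{mm}=0 .
\end{equation}
Let $P$ be the projection onto the modes $|m|\leqslant M$. On functions with $u=Pu$ the form is
\[
q[u]=\int_I\Bigl(|u'-ib_Mu|^2+\sum_m(m-\varphi)^2|u_m|^2+\ip{V_Mu}{u}\Bigr)dy,
\]
where $b_M=PbP$ and $V_M=PVP+Pb(1-P)bP$. At energy $\lambda^2$, the Hamiltonian of Lemma \ref{lem:classical}(iii) is
\begin{equation}\label{eq:S lambda}
S_\lambda(u,p)=|p|^2+2\Re\ip{ib_Mu}{p}+\ip{(\Omega-V_M)u}{u},
\end{equation}
with $\Omega=\diag\bigl(\lambda^2-(m-\varphi)^2\bigr)$.

\begin{proposition}\label{prop:representation}
For large $E$ and $|E'-E|\leqslant1$,
\[
\Theta_I\bigl(S_{\sqrt{E'}}\bigr)-\mathrm{O}(M)\leqslant N_I(E';q)\leqslant\Theta_I\bigl(S_{\sqrt{E'+1}}\bigr)+\mathrm{O}(M).
\]
\end{proposition}

\begin{proof}
The lower bound follows by restricting $q$ to the range of $P$ and using Lemma \ref{lem:classical}(iii).

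For the upper bound, choose smooth real $\psi_1,\psi_2$ with $\psi_1^2+\psi_2^2=1$, where $\psi_1$ is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$, and $\psi_2\geqslant0$. Put $\Psi_j=\psi_j(D_x/M)$. Writing $\Psi_1$ and $\Psi_2-1$ as superpositions of translations in $x$, we see that $[\Psi_j,b]$ and $[\Psi_j,V]$ have norm $\mathrm{O}(L/M)$. If $q[u]\leqslant E'\|u\|^2$, then $\|(D_y-b)u\|^2\lesssim L\|u\|^2$, and so
\[
q[\Psi_1u]+q[\Psi_2u]\leqslant q[u]+\mathrm{O}(L^{3/2}/M)\|u\|^2\leqslant q[u]+\|u\|^2 .
\]
Moreover $q[\Psi_2u]\geqslant\bigl((M/2-C_0)^2-L\bigr)\|\Psi_2u\|^2\geqslant(E'+1)\|\Psi_2u\|^2$. Hence
\[
(q-E'-1)[\Psi_1u]\leqslant(q-E')[u].
\]
So $\Psi_1$ maps a negative subspace of $q-E'$ injectively onto a negative subspace of $q-E'-1$ inside the range of $P$. Apply Lemma \ref{lem:classical}(iii) again.
\end{proof}

\section{Asymptotics of the counting function}\label{sect:asymptotics}

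We now compute $\Theta_I(S_\lambda)$. Call a mode $m$ \emph{open} if $|m|\leqslant\lambda-C_0-1$, \emph{closed} if $|m|\geqslant\lambda+C_0+1$, and \emph{grazing} otherwise. We divide the modes into a bounded number of classes: the open modes form one class, the closed modes form another, and each grazing mode is a class by itself. We write $m\sim n$ if $m$ and $n$ belong to the same class.

\subsection{The Liouville--Green normalization}

Fix a smooth positive function $\Xi$ on $\R$ with $\Xi(s)=|s|^{1/4}$ for $|s|\geqslant1$, and set
\[
f_0(t)=\lambda^{1/4}\,\Xi\!\left(\frac{t^2-\lambda^2}{\lambda}\right),\qquad d(t)=1+\bigl||t|-\lambda\bigr| .
\]
Then $f_0(t)^4=|t^2-\lambda^2|$ when $d(t)\geqslant2$, and
\begin{equation}\label{eq:symbol}
f_0\asymp\bigl(d\,(\lambda+d)\bigr)^{1/4},\qquad |f_0'|\lesssim f_0/d,\qquad|f_0''|\lesssim f_0/d^2 .
\end{equation}
Put $f_m(y)=f_0(m-\varphi(y))$, $f=\diag(f_m)$ and $F=f^2=\diag(F_m)$. Because $\varphi$ is bounded, $d(m-\varphi)\asymp d(m)$. In particular
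\begin{equation}\label{eq:log sum}
\sum_{|m|\leqslant M}F_m^{-1}\lesssim\sum_{|m|\leqslant M}d(m)^{-1}\lesssim\log\lambda .
\end{equation}

Let $b^\circ$ be the matrix obtained from $b_M$ by deleting the entries with $m\not\sim n$. By \eqref{eq:substitution} and \eqref{eq:S lambda}, we have $S_\lambda^f=S^\circ+\Gamma$, with geometric part
\[
S^\circ(u,p)=\ip{Fp}{p}+\ip{F^{-1}\Omega u}{u}+2\Re\ip{ib^\circ u}{p}
\]
and diffractive part
\begin{equation}\label{eq:Gamma}
\Gamma(u,p)=2\Re\bigl\langle\bigl(f'f^{-1}+i(fb_Mf^{-1}-b^\circ)\bigr)u,p\bigr\rangle-\ip{f^{-1}V_Mf^{-1}u}{u}.
\end{equation}
The form $S^\circ$ is a direct sum over the classes. On the open class $F^{-1}\Omega=F$, and on the closed class $F^{-1}\Omega=-F$.

\subsection{The diffractive part}

The next estimate involves no derivatives of the field, which is why it survives the concentration of $B$ at the solenoids.

\begin{lemma}\label{lem:trace}
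For every $y\in I$ we have $\|\Gamma(y)\|_1\lesssim\beta(y)\log^2\lambda$.
\end{lemma}

\begin{proof}
We start with the principal term. Let $R_x=\diag(e^{-imx})$. By \eqref{eq:b entries},
\[
fb_Mf^{-1}-b^\circ=\frac1{2\pi i}\int_0^{2\pi}B(x,y)\,R_x\bigl(K^{(1)}+K^{(2)}\bigr)R_x^*\,dx ,
\]
where $K^{(1)}$ and $K^{(2)}$ vanish on the diagonal and
\[
K^{(1)}_{mn}=\frac{f_m-f_n}{(m-n)f_n},\qquad K^{(2)}_{mn}=\frac{\mathbf{1}_{m\not\sim n}}{m-n}\qquad(m\neq n).
\]
As $R_x$ is unitary, it is enough to show that both matrices have trace norm $\mathrm{O}(\log^2\lambda)$.

Partition $\{|m|\leqslant M\}$ into $\mathrm{O}(\log\lambda)$ sets $J$ of consecutive integers, each inside one class, such that $d_J\leqslant d\leqslant2d_J$ on $J$ for some $d_J$. Then $\#J\lesssim d_J$. Suppose that a matrix $K$ on $J\times J'$ satisfies
\begin{equation}\label{eq:block}
|K_{mn}|\lesssim(d_Jd_{J'})^{-1/2},\qquad|K_{m+1,n}-K_{mn}|\lesssim d_J^{-1}(d_Jd_{J'})^{-1/2}
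\end{equation}
whenever the indices lie in this block. If $m_0=\min J$ and $m_1=\max J$, then
\[
K_{mn}=K_{m_0n}+\sum_{m_0\leqslant l<m_1}\mathbf{1}_{m>l}\,(K_{l+1,n}-K_{ln}).
\]
Each summand is a matrix of rank at most one. The first has norm $\mathrm{O}(1)$, and each of the others has norm $\mathrm{O}(1/d_J)$. Hence $\|K\|_1\lesssim1$. There are $\mathrm{O}(\log^2\lambda)$ blocks, so it remains to check \eqref{eq:block}.

If $m\not\sim n$, then $|m-n|\gtrsim\max(d(m),d(n))$. Indeed, either $\lambda$ lies between $|m|$ and $|n|$, or one of the modes is grazing and has $d=\mathrm{O}(1)$. This gives \eqref{eq:block} for $K^{(2)}$.

Off the diagonal, $K^{(1)}_{mn}=K(m-\varphi,n-\varphi)$, where $K$ is the smooth function
\[
K(s,t)=\frac{f_0(s)-f_0(t)}{(s-t)f_0(t)}.
\]
We claim that
\begin{equation}\label{eq:kernel}
|K(s,t)|+d(s)\,|\partial_sK(s,t)|\lesssim\bigl(d(s)d(t)\bigr)^{-1/2}.
\end{equation}
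If $|s-t|\leqslant d(s)/2$, then $d$ and $f_0$ vary by bounded factors between $s$ and $t$, and the claim follows from \eqref{eq:symbol} and Taylor's formula. Otherwise $|s-t|\gtrsim\max(d(s),d(t))$, because $d$ is $1$-Lipschitz. By \eqref{eq:symbol} we also have $f_0(s)/f_0(t)\lesssim\max\bigl(1,(d(s)/d(t))^{1/2}\bigr)$, and \eqref{eq:kernel} follows by direct differentiation. So the matrix $K(m-\varphi,n-\varphi)$ satisfies \eqref{eq:block}. Deleting its diagonal changes the trace norm by $\mathrm{O}(\log\lambda)$, by \eqref{eq:kernel} and \eqref{eq:log sum}.

The other terms in \eqref{eq:Gamma} are simpler. By \eqref{eq:symbol} and \eqref{eq:log sum}, $\|f'f^{-1}\|_1\lesssim|\varphi'|\log\lambda$. Next, $f^{-1}PVPf^{-1}$ is the integral against $V(x,y)\,dx$ of rank one matrices of norm $\frac1{2\pi}\sum_mF_m^{-1}$, so its trace norm is $\mathrm{O}(\beta\log\lambda)$. Finally, $f^{-1}Pb(1-P)bPf^{-1}$ is nonnegative, with trace
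\[
\sum_{|m|\leqslant M}F_m^{-1}\sum_{|n|>M}|b_{nm}|^2\lesssim\beta^2\sum_{|m|\leqslant M}\frac{1}{d(m)\,(M+1-|m|)}\lesssim\frac{\beta^2\log M}{M}\lesssim\beta .\qedhere
\]
\end{proof}

\subsection{Open and closed modes}

Let $P_1,\dots,P_r$ be the projections of $\C^{2M+1}\oplus\C^{2M+1}$ onto the classes, so that $r=\mathrm{O}(1)$. Put
\[
\Gamma^\circ=r\sum_{j=1}^rP_j\,|\Gamma|\,P_j .
\]
The Cauchy--Schwarz inequality gives $\pm\Gamma\leqslant|\Gamma|\leqslant\Gamma^\circ$, and $\|\Gamma^\circ\|_1=r\|\Gamma\|_1$. By Lemma \ref{lem:classical}(i) and (ii),
\begin{equation}\label{eq:decouple}
\Theta_I(S^\circ-\Gamma^\circ)-\mathrm{O}(M)\leqslant\Theta_I(S_\lambda)\leqslant\Theta_I(S^\circ+\Gamma^\circ)+\mathrm{O}(M).
\end{equation}
Both $S^\circ\pm\Gamma^\circ$ are direct sums over the classes, so we may treat each class separately. The open and closed classes have exactly the form required in Lemma \ref{lem:models}. By that lemma and Lemma \ref{lem:trace}, together they contribute
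\begin{equation}\label{eq:open closed}
\frac1\pi\int_I\sum_{m\text{ open}}\bigl(\lambda^2-(m-\varphi)^2\bigr)^{1/2}dy+\mathrm{O}\Bigl(M+\log^2\lambda\int_I\beta\,dy\Bigr)
\end{equation}
to $\Theta_I(S^\circ\pm\Gamma^\circ)$.

\subsection{Uniform asymptotics through the thresholds}\label{sect:thresholds}

A grazing mode may open and close many times as $y$ varies, and it requires a finer normalization.

\begin{lemma}\label{lem:grazing}
Let $m$ be grazing, and put $\omega(y)=\lambda^2-(m-\varphi(y))^2$. The contribution of $m$ to $\Theta_I(S^\circ\pm\Gamma^\circ)$ is
\[
\frac1\pi\int_I\omega_+^{1/2}\,dy+\mathrm{O}\Bigl(1+\lambda^{1/3}\int_I(1+\beta)\,dy\Bigr).
\]
\end{lemma}

\begin{proof}
Since $b_{mm}=0$, the Hamiltonian of this mode is $F_m|p|^2+F_m^{-1}\omega|u|^2$ plus a form of norm $\mathrm{O}(\beta\log^2\lambda)$. Here $F_m\asymp\lambda^{1/2}$, $|F_m'/F_m|\lesssim\beta$, $|\omega|\lesssim\lambda$ and $|\omega'|\lesssim\lambda\beta$. Put $\kappa=(\omega^2+\lambda^{4/3})^{1/4}$. Then
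\[
\lambda^{1/3}\leqslant\kappa\lesssim\lambda^{1/2},\qquad|\kappa'/\kappa|\lesssim\lambda^{-2/3}|\omega'|\lesssim\lambda^{1/3}\beta .
\]
We make the substitution \eqref{eq:substitution} with the scalar $(\kappa/F_m)^{1/2}$. This changes the rotation number by $\mathrm{O}(1)$ and enlarges the perturbation by a factor $\mathrm{O}(\lambda^{1/6})$. Including the derivative term, the new Hamiltonian is
\[
\kappa|p|^2+\kappa^{-1}\omega|u|^2+\Gamma_1(u,p),\qquad\|\Gamma_1\|_1\lesssim\lambda^{1/3}\beta .
\]

Cut $I$ at the successive points where $\omega$ alternately reaches $\lambda^{2/3}$ and $-\lambda^{2/3}$. Each piece other than the first and last carries variation at least $2\lambda^{2/3}$ of $\omega$, so there are $\mathrm{O}(1+\lambda^{1/3}\int_I\beta\,dy)$ pieces. On each piece, either $\omega\geqslant-\lambda^{2/3}$ throughout or $\omega\leqslant\lambda^{2/3}$ throughout.

In the first case $\kappa^{-1}\omega=\kappa+\mathrm{O}(\lambda^{1/3})$ and $\kappa=\omega_+^{1/2}+\mathrm{O}(\lambda^{1/3})$. In the second case $\kappa^{-1}\omega=-\kappa+\mathrm{O}(\lambda^{1/3})$ and $\omega_+^{1/2}\leqslant\lambda^{1/3}$. On each piece we apply the corresponding part of Lemma \ref{lem:models}, with $n=1$, $F=\kappa$, and the initial subspace inherited from the preceding piece. Adding the results proves the lemma.
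\end{proof}

Combining \eqref{eq:decouple}, \eqref{eq:open closed} and Lemma \ref{lem:grazing}, and using \eqref{eq:mass}, we obtain
\begin{equation}\label{eq:Theta}
\Theta_I(S_\lambda)=\int_Iw_{\lambda^2}(\varphi)\,dy+\mathrm{O}\bigl(\lambda^{1/3}(|I|+1)+M\bigr).
\end{equation}

\subsection{Return to the singular operator}

Apply Proposition \ref{prop:representation} to the two outer terms in \eqref{eq:sandwich}. Then use \eqref{eq:Theta} with $\lambda^2=E-1$ for the lower bound and $\lambda^2=E+2$ for the upper bound. By \eqref{eq:w close}, both main terms can be replaced by that of the original field. Since $M$ is bounded by a fixed power of $E$, we have proved the following theorem.

\begin{theorem}\label{thm:asymptotics}
Let $B$ and $V$ satisfy the hypotheses of Section \ref{sect:operator} and be $2\pi$-periodic in $x$. There are $C$ and $E_0$ such that, for all $E\geqslant E_0$, all $k\in[0,1]$ and all compact intervals $I$,
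\[
\left|N_I(E,k)-\int_Iw_E\bigl(\varphi(y)+k\bigr)\,dy\right|\leqslant CE^{1/6}\,|I|+E^C .
\]
\end{theorem}

\section{The Bethe--Sommerfeld conjecture}\label{sect:BS}

We now use Theorem \ref{thm:asymptotics} to rule out gaps. The first step is to show that, inside a gap, the counting function depends on $k$ only through boundary states.

\begin{lemma}\label{lem:gap}
If $E\notin\spec H$, then $N_I(E,k)-N_I(E,0)$ is bounded uniformly in $I$ and $k\in[0,1]$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $E$. By \eqref{eq:fibre spectrum}, there is $0<\gamma<1$ with $\dist(E,\spec H(k))\geqslant2\gamma$ for every $k$. Let $\mathcal{L}$ be the spectral subspace for $[E-\gamma,E+\gamma]$ of the Dirichlet realization $H_I(k)$ on $X_I$. We claim that $\dim\mathcal{L}$ is bounded independently of $I$ and $k$.

Let $R$ be a large constant. If $|I|\leqslant4R$, the claim follows from Theorem \ref{thm:asymptotics}. Otherwise choose a smooth $0\leqslant\chi(y)\leqslant1$, supported in the interior of $I$ and equal to $1$ at the points of $I$ at distance at least $R$ from its ends, with $|\chi'|+|\chi''|\lesssim1/R$. For $u\in\mathcal{L}$, the function $\chi u$ belongs to the domain of $H(k)$, and
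\[
(H(k)-E)\chi u=\chi(H_I(k)-E)u-2i\chi'(D_y-A_2)u-\chi''u .
\]
Since $\|(D_y-A_2)u\|\lesssim\|u\|$, the right side has norm at most $\frac32\gamma\|u\|$ once $R$ is large. Thus $\|\chi u\|\leqslant\frac34\|u\|$, and so $\|(1-\chi)u\|\geqslant\frac14\|u\|$. It follows that $(1-\chi)\mathcal{L}$ has the same dimension as $\mathcal{L}$ and has bounded Rayleigh quotients. It lies in the Dirichlet form domain of the two end segments of length $R+1$. Theorem \ref{thm:asymptotics}, applied to these segments, proves the claim.

Now $|q_k[u]-q_{k'}[u]|\lesssim|k-k'|\bigl(\min(q_k[u],q_{k'}[u])+C\|u\|^2\bigr)$. So there is $c>0$, independent of $I$, such that
\[
N_I(E-\gamma,k)\leqslant N_I(E,k')\leqslant N_I(E+\gamma,k)\qquad\text{if $|k-k'|\leqslant c$.}
\]
By the claim, $N_I(E,k')-N_I(E,k)$ is bounded for such pairs. A bounded number of these steps covers $[0,1]$.
\end{proof}

Given intervals $I_j$ with $|I_j|\to\infty$, we may pass to a subsequence for which all the limits
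\[
c_l=\lim_{j\to\infty}\frac1{|I_j|}\int_{I_j}e^{2\pi il\varphi(y)}\,dy,\qquad l=1,2,\dots,
\]
exist. The number $c_l$ is the mean magnetic holonomy of the closed geodesics which wind $l$ times around the cylinder.

\begin{theorem}\label{thm:criterion}
Let $B$ and $V$ satisfy the hypotheses of Section \ref{sect:operator} and be $2\pi$-periodic in $x$. Suppose that, for some such sequence of intervals and some $l\geqslant1$, we have $c_l\neq0$ and $(c_{2l},c_{3l})\neq(0,0)$. Then the spectrum of $H$ contains a half-line $[E_1,\infty)$.
\end{theorem}

\begin{proof}
Write $E=\lambda^2$. Unfolding the sum in \eqref{eq:w} and using Poisson's integral and the large argument asymptotics of $J_1$ \cite[\S\S3.3, 7.21]{Wat}, we find for fixed $n\geqslant1$ that
\[
\begin{aligned}
\hat w_E(n)=\int_0^1w_E(t)\,e^{-2\pi int}\,dt
&=\frac{\lambda\,J_1(2\pi n\lambda)}{2\pi n}\\
&=\frac{\lambda^{1/2}}{2\pi^2n^{3/2}}\cos\Bigl(2\pi n\lambda-\frac{3\pi}4\Bigr)+\mathrm{O}(\lambda^{-1/2}).
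\end{aligned}
\]
Suppose that $E\geqslant E_0$ is not in the spectrum. By Theorem \ref{thm:asymptotics} and Lemma \ref{lem:gap},
\[
\left|\int_{I_j}w_E(\varphi+k)\,dy-N_{I_j}(E,0)\right|\leqslant C\lambda^{1/3}|I_j|+C_E
\]
for all $j$ and $k$, where $C$ does not depend on $E$. Take the $n$th Fourier coefficient in $k$, divide by $|I_j|$, and let $j\to\infty$. This yields $|c_n\hat w_E(n)|\leqslant C\lambda^{1/3}$.

So for each fixed $n$ with $c_n\neq0$, the number $2\pi n\lambda$ lies within $\mathrm{O}(\lambda^{-1/6})$ of $\frac\pi4+\pi\Z$. Applying this with $n=l$, we see that $4\pi l\lambda$ and $6\pi l\lambda$ are close to $\frac\pi2+\pi\Z$ and $\frac{3\pi}4+\pi\Z$, respectively. For large $\lambda$ this contradicts the same statement with $n=2l$ or $n=3l$.
\end{proof}

\begin{remark}
No periodicity in $y$ is needed here. For example, let $B_c=0$, and let all fluxes be multiples of $1/s$ for some integer $s\geqslant1$. By \eqref{eq:Stokes}, $e^{2\pi is\varphi}$ is constant, so $|c_s|=|c_{2s}|=1$. The theorem then applies to $2\pi$-periodic rows of solenoids at arbitrary heights and offsets, provided the solenoids remain uniformly separated. $\diamond$
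\end{remark}

We conclude with the doubly periodic case.

\begin{theorem}\label{thm:main}
Let $B$ and $V$ satisfy the hypotheses of Section \ref{sect:operator} and be invariant under a lattice $\Lambda\subset\R^2$ with fundamental cell $Q$. Suppose that the total flux $\Phi=B(Q)/2\pi$ is rational, and let $s\geqslant1$ be its denominator. Then the spectrum of $H$ contains a half-line in each of the following cases.

\textup{(a)} $B_c(Q)=0$. In particular, this covers every periodic array of solenoids with rational total flux and no background field.

\textup{(b)} $B_c$ is a constant field, $Z=\Lambda$, and the common flux $\alpha$ of the solenoids satisfies $s\alpha\notin\Z$.
\end{theorem}

\begin{proof}
Let $\eta$ be a primitive vector of the dual lattice $\Lambda^*=\{\eta:\eta\cdot\Lambda\subset\Z\}$. Rotations and dilations preserve the hypotheses and the fluxes, and they only rescale the spectrum. We may therefore assume that $(2\pi,0)$ generates $\Lambda\cap\eta^\perp$ and that $\eta\cdot z=y/h$ with $h>0$. Each segment $\mathbb{S}^1\times(y,y+h]$ then represents one fundamental cell, and \eqref{eq:Stokes} gives
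\begin{equation}\label{eq:quasiperiodic}
\varphi(y+h)=\varphi(y)-\Phi .
\end{equation}
We verify the hypothesis of Theorem \ref{thm:criterion} for a suitable $\eta$.

(a) After replacing $\Lambda$ by a sublattice, we may assume $\Phi\in\Z$. Let $n_0\geqslant1$ bound the number of solenoids in a cell. Put
\[
\hat B_c(\eta)=\int_Qe^{-2\pi i\eta\cdot z}\,dB_c,\qquad\tau(\eta)=\sum_{j\geqslant1}\frac{|\hat B_c(j\eta)|^2}{j^2}.
\]
Since $B_c(Q)=0$, the field $B_c$ has a periodic divergence-free vector potential. It is locally square integrable by \eqref{eq:mollify} and Lemma \ref{lem:diffuse}. Parseval's identity gives
\[
\sum_{\eta\text{ primitive}}\frac{\tau(\eta)}{|\eta|^2}=\sum_{\eta\in\Lambda^*\setminus\{0\}}\frac{|\hat B_c(\eta)|^2}{|\eta|^2}<\infty .
\]
The sum of $|\eta|^{-2}$ over primitive vectors diverges. Hence we can choose a primitive $\eta$ with $4\pi\cdot64^{n_0}\,\tau(\eta)^{1/2}\leqslant\frac14$.

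Use the coordinates attached to this $\eta$. After adding a constant to $A_1$, we can write $\varphi=\varphi_a+\varphi_c$, where $\varphi_a$ comes from the solenoids and $\varphi_c$ comes from $B_c$, and $\varphi_c$ is $h$-periodic with mean zero. By \eqref{eq:Stokes}, the $j$th Fourier coefficient of $\varphi_c$ has modulus $|\hat B_c(j\eta)|/(4\pi^2|j|)$. So the mean of $|\varphi_c|$ is at most $\tau(\eta)^{1/2}$. By \eqref{eq:quasiperiodic}, the step function $\varphi_a$ is $h$-periodic modulo $1$ and takes at most $n_0$ values modulo $1$. Dirichlet's approximation theorem gives $1\leqslant l\leqslant64^{n_0}$ such that $\dist(l\varphi_a(y),\Z)\leqslant\frac1{64}$ for all $y$. Consequently
\[
\max\bigl(|c_l-1|,\,|c_{2l}-1|\bigr)\leqslant\frac{4\pi}{64}+4\pi l\,\tau(\eta)^{1/2}\leqslant\frac12,
\]
and Theorem \ref{thm:criterion} applies.

(b) Take any primitive $\eta$. On $(0,h)$ the function $\varphi$ is affine, with total decrease $\Phi-\alpha$. By \eqref{eq:quasiperiodic}, $e^{2\pi is\varphi}$ is $h$-periodic. Therefore
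\[
|c_{js}|=\left|\int_0^1e^{-2\pi ijs(\Phi-\alpha)t}\,dt\right|,\qquad j\geqslant1 .
\]
As $s\Phi\in\Z$, this can vanish only if $js\alpha\in\Z$. Since $s\alpha\notin\Z$, we have $c_s\neq0$, and $2s\alpha$ and $3s\alpha$ are not both integers. Theorem \ref{thm:criterion} applies with $l=s$.
\end{proof}

\begin{remark}
The condition $B_c(Q)=0$ in (a) cannot be replaced by $B(Q)=0$, and some condition on $\alpha$ is needed in (b). Indeed, take a constant field with $B_c(Q)=2\pi$ together with one solenoid of flux $-1$ in each cell. The total flux is zero, but for $V=0$ the operator is gauge equivalent to the Landau Hamiltonian, which has infinitely many gaps. If $\Phi$ is irrational, Theorem \ref{thm:asymptotics} still holds, but \eqref{eq:quasiperiodic} forces every $c_l$ to vanish, and we make no claim about gaps. $\diamond$
\end{remark}

\end{document}
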